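# Quasiconformal homogeneity and the scale of the systole

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is not known whether the quasiconformal homogeneity constants of hyperbolic surfaces are bounded away from 1. We show that such a bound fails at every fixed multiple of the systole. For all $K>1$ and $\lambda>0$ we construct a closed hyperbolic surface in which every ball of radius $\lambda$ times the systole has a $K$-quasiconformal embedding that sends its center to any prescribed point. We also prove that, among regular covers of a closed orbifold, a uniform bound is equivalent to a rigidity statement of Mostow type. The question for globally defined maps remains open.

## 1. Introduction

Hyperbolic surfaces in this paper are connected, complete and oriented, and maps preserve orientation. We write $\ell(X)$ for the length of a systole of $X$. The surface $X$ is *$K$-quasiconformally homogeneous*, or *$K$-qch*, if for all $x,y\in X$ some $K$-quasiconformal homeomorphism of $X$ sends $x$ to $y$.

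In each dimension $n\ge3$, the homogeneity constants of hyperbolic manifolds other than $\mathbb H^n$ are bounded away from 1 [BCMT05]. The proof uses quasiconformal rigidity. The corresponding problem for surfaces is the main open question in the subject ([BCT14, Question 1], [Vla13, Question 1.1]).

**Question 1.1.** *Is there a constant $K_2>1$ such that no hyperbolic surface other than $\mathbb H^2$ is $K$-qch for $K<K_2$?*

The published partial results all support a positive answer. We give evidence in the other direction, and we determine what a positive answer would require of regular covers. We do not settle Question 1.1: the maps in our examples are defined on large balls and not on the whole surface.

**Homogeneity at a Finite Scale.** Say that $X$ is *$K$-qch at scale $R$* if for all $x,y\in X$ there is a $K$-quasiconformal embedding $f\colon B(x,R)\to X$ with $f(x)=y$. This always holds when $R<\ell(X)/2$, since the balls are then isometric disks. When $X$ is closed and $R$ exceeds its diameter, it is the usual notion. In between, the embeddings must respect all the short loops and the way they intersect.

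**Theorem 1.2.** *For every $K>1$ and every $\lambda>0$ there is a closed hyperbolic surface $X$ that is $K$-qch at scale $\lambda\,\ell(X)$. The embeddings can be chosen locally $K$-bi-Lipschitz, and $X$ can be chosen to be a regular cover of the Bolza surface.*

The image of such an embedding contains $B(y,\lambda\ell(X)/K)$. So the geometry of $X$ out to an arbitrarily large multiple of the systole looks almost the same from every point. In particular, no argument that uses homogeneity only within a fixed multiple of the systole can answer Question 1.1 positively.

**Regular Covers and Rigidity.** By a regular cover we mean a normal cover, of finite or infinite degree. On such a cover, a single nontrivial almost conformal map already forces almost homogeneity.

**Theorem 1.3.** *Let $Q_1,Q_2$ be closed hyperbolic 2-orbifolds and let $K>1$. There is $\epsilon>0$ with the following property. Let $X_i$ be a hyperbolic surface that regularly covers $Q_i$. If some $(1+\epsilon)$-quasiconformal homeomorphism $X_1\to X_2$ is not homotopic to an isometry, then $X_1$ and $X_2$ are $K$-qch.*

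**Corollary 1.4.** *For a closed hyperbolic 2-orbifold $Q$ the following are equivalent.*

1. *The homogeneity constants of the surfaces other than $\mathbb H^2$ that regularly cover $Q$ are bounded away from 1.*
2. *For some $\epsilon>0$, every $(1+\epsilon)$-quasiconformal homeomorphism between surfaces that regularly cover $Q$ is homotopic to an isometry.*

*The same equivalence holds with both statements restricted to closed surfaces.*

Thus a positive answer to Question 1.1 would imply a form of the rigidity that holds in higher dimensions. Kahn and Markovic [KM15] proved the Ehrenpreis conjecture: any two closed hyperbolic surfaces have finite covers that are $(1+\epsilon)$-quasiconformally equivalent. If these covers could always be chosen regular for one incommensurable pair, Theorem 1.3 would answer Question 1.1 negatively, even for closed surfaces.

**Outline.** Section 3 uses Ratner's theorem to show that a nontrivial almost conformal map, composed on both sides with deck transformations, approximates every isometry. Section 4 constructs an almost isometric involution of a nonregular cover of the Bolza surface, and shows that it lengthens curves on average. Section 5 finds a curve that is lengthened by all reduced compositions of a given length. In Section 6 we pass to the cover in which high powers of this curve and of its images close up. There the involution and its translates permute all the short loops.

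**Related Results in the Literature.** Question 1.1 has a positive answer for genus zero surfaces [KwM11] and for hyperelliptic surfaces [BBCT07]. There is a uniform bound when the maps must be homotopic to isometries [BBCT07], and its sharp value is known [BMRT11]. Greenfield [Gre13] and Vlamis [Vla13] obtained a uniform bound for maps in the Torelli group. Vlamis also treated congruence, finite and pure cyclic subgroups, and proposed a counting approach to the general closed case.

Almost conformal maps between nonregular covers that are not homotopic to isometries appear in [MS07] and [KM15]. We need control of the monodromy, so we build our own, by a variant of bending (compare [JM87]). Lemma 5.1 is a dichotomy due to Burger and Mozes [BM00]; we include its proof.

## 2. Background

### 2.1. Quasiconformal Geometry

Let $\mathbb D$ be the disk model of $\mathbb H^2$ and let $G$ be its group of orientation-preserving isometries. A quasiconformal self-map $f$ of $\mathbb D$ extends to $\overline{\mathbb D}$, and we put $\|f-\mathrm{id}\|=\sup_{\overline{\mathbb D}}|f(z)-z|$. The following is a standard consequence of normality (see [Hub06]).

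**Lemma 2.1.** *For every $\delta>0$ there is $\epsilon>0$ such that each $(1+\epsilon)$-quasiconformal self-map of $\mathbb D$ fixing $1,i,-1$ satisfies $\|f-\mathrm{id}\|<\delta$.*

Two geodesics cross *steeply* if their smaller angle is at least $\pi/4$. Suppose that they do, and that $f$ is $(1+\epsilon)$-quasiconformal with $\epsilon$ below an absolute constant. Then the geodesics joining the images of their endpoints cross at an angle of at least $\pi/8$. This follows by moving the crossing point to $0$ and applying Lemma 2.1.

The next lemma is a form of an observation in [GP76]. It is proved by flowing along a vector field supported in an embedded disk.

**Lemma 2.2.** *For all $K>1$ and $L>0$ there is $r>0$ such that, if $\ell(X)\ge L$ and $d(x,y)<r$, then some $K$-bi-Lipschitz diffeomorphism of $X$ sends $x$ to $y$.*

Recall that a $K$-bi-Lipschitz map is $K^2$-quasiconformal.

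### 2.2. Twists and Lengths

Let $c_1,\dots,c_k$ be disjoint simple closed geodesics on a closed surface $Y$, with signs $e_i=\pm1$. Let $Y_s$ be the marked surface obtained by a Fenchel–Nielsen twist of size $e_is$ along each $c_i$.

Fix a primitive closed curve, and let $\ell=\ell(s)$ be the length of its geodesic in $Y_s$. Suppose that this geodesic crosses $\bigcup c_i$ at times $x_p\in[0,\ell)$. Let $\theta_p\in(0,\pi)$ be the crossing angles, measured counterclockwise from $\bigcup c_i$, and let $e_p$ be the sign of the curve crossed. The formulas of Kerckhoff and Wolpert [Ker83, Wol83] state that

$$\ell'=\sum_p e_p\cos\theta_p,\qquad \ell''=\sum_{p,q}e_pe_q\sin\theta_p\sin\theta_q\,\frac{\cosh(\ell/2-|x_p-x_q|)}{2\sinh(\ell/2)}. \tag{2.1}$$

**Lemma 2.3.** *If the $c_i$ have disjoint embedded collars of half-width $\rho$, then $\ell''\ge\kappa_0\sum_p\sin^2\theta_p$, where $\kappa_0=(2\rho/3+2/\rho)^{-1}$.*

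*Proof.* The kernel in (2.1) is the Green's function of $1-d^2/dx^2$ on $\mathbb R/\ell\mathbb Z$. Put $b_p=e_p\sin\theta_p$. By the Cauchy–Schwarz inequality, every Lipschitz function $u$ on this circle satisfies

$$\Big(\sum_p b_p\,u(x_p)\Big)^2\le \ell''\int (u^2+u'^2).$$

The collars persist in $Y_s$, so consecutive crossings are at least $2\rho$ apart. Take $u$ to be the sum of the tent functions of height $b_p$ and half-width $\rho$ centered at the $x_p$. The left side is then $(\sum b_p^2)^2$, and the integral is $\kappa_0^{-1}\sum b_p^2$. ∎

### 2.3. Surface Groups and Their Quotients

Let $\Gamma<G$ be torsion-free, discrete and cocompact. We write $\ell(g)$ for the translation length of $g$, and call $g$ *primitive* if it is not a proper power. Two nontrivial elements of $\Gamma$ with a common fixed point have the same axis and generate a cyclic group. No element of $\Gamma$ reverses an axis.

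**Lemma 2.4.** *Let $g_1,\dots,g_r,g,b$ be nontrivial elements of $\Gamma$.*

1. *If no positive power of any $g_i$ is a negative power of any $g_j$, then $\ell(g_1^s\cdots g_r^s)=s\sum\ell(g_i)+O(1)$ as $s\to\infty$.*
2. *If $g$ and $b$ do not commute, then $\ell(g^sb)=s\,\ell(g)+O(1)$, and $g^sb$ is primitive for all large $s$.*

*Proof.* Lift to matrices of positive trace. Then $e^{-s\ell(g_i)/2}g_i^s$ converges to the projection $P_i$ onto the attracting eigenline of $g_i$ along its repelling eigenline. In (1), no attracting line is a repelling line, so $\operatorname{tr}(P_1\cdots P_r)\neq0$. This gives the estimate.

In (2), $b$ sends no fixed point of $g$ to a fixed point of $g$, and the estimate follows in the same way. In the upper half-plane, take $g(z)=e^{\ell(g)}z$. The repelling point of $g^sb$ tends to $b^{-1}(0)$, which is finite. Its attracting point is asymptotic to $e^{s\ell(g)}b(\infty)$, where $b(\infty)\ne0,\infty$. So the axis of $g^sb$ stays within distance 1 of the axis $A_g$ of $g$ along a segment of length $s\ell(g)-O(1)$.

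Suppose that $g^sb=u^e$ with $e\ge2$. Then $\ell(u)\le s\ell(g)/2+O(1)$. Hence $A_g$ and $uA_g$ stay within distance 2 of each other along a segment of length at least $s\ell(g)/2-O(1)$. Distinct $\Gamma$-translates of $A_g$ have uniformly bounded overlaps, so $uA_g=A_g$ when $s$ is large. Then $u$ commutes with $g$, and therefore so does $b$. This is a contradiction. ∎

Let $\mathcal R\subset\Gamma$ be a finite union of conjugacy classes of primitive elements. Let $N(\mathcal R,m)$ be the normal subgroup generated by $\{r^m:r\in\mathcal R\}$. We use two known theorems about it.

**Theorem 2.5** (Greendlinger's lemma). *There is $C>0$ such that the following holds for all large $m$. For each $x\in\mathbb D$ and each nontrivial $g\in N(\mathcal R,m)$, there is $r\in\mathcal R$ such that the projections of $x$ and $gx$ to the axis of $r$ are at least $m\ell(r)-C$ apart.*

This is [Cou12, Theorem 3.4], in the small cancellation theory of [DG08]. Its hypotheses hold for large $m$, after a rescaling of the metric that does not depend on $m$. Indeed, elements of $\mathcal R$ with the same axis are equal or inverse, and distinct axes have uniformly bounded overlaps.

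**Theorem 2.6** (Wise [Wis21]; see also [AGM16]). *There is $m_0$ such that $\Gamma/N(\mathcal R,m)$ is residually finite whenever $m_0$ divides $m$.*

This is the Malnormal Special Quotient Theorem for the virtually special hyperbolic group $\Gamma$, applied to a malnormal family of maximal cyclic subgroups.

**Lemma 2.7.** *For all large $m$, every $g\in N(\mathcal R,m)$ is a product of elements $r^{\pm m}$ with $r\in\mathcal R$ and $m\ell(r)\le\ell(g)+C$.*

*Proof.* Fix $x\in\mathbb D$. We prove the statement with $d(x,gx)$ in place of $\ell(g)$, by induction on the discrete set of values $d(x,gx)$. The lemma follows by taking $x$ on the axis of $g$.

Let $g\neq1$ and take $r$ from Theorem 2.5. Let $D$ be the distance between the two projections, and let $d_1,d_2$ be the distances of $x$ and $gx$ from the axis of $r$. Then $m\ell(r)-C\le D\le d(x,gx)$. Since $D$ is large, $d(x,gx)\ge d_1+D+d_2-C'$ for an absolute constant $C'$. For one choice of sign,

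$$d(x,r^{\pm m}gx)\le d_1+|D-m\ell(r)|+d_2\le d_1+D+d_2-m\ell(r)+2C.$$

This is less than $d(x,gx)$ once $m$ is large, so the inductive hypothesis applies to $r^{\pm m}g$. ∎

## 3. Almost Conformal Maps and Regular Covers

**Proposition 3.1.** *Let $\Gamma_1,\Gamma_2<G$ be discrete and cocompact, and let $\delta>0$. There is $\epsilon>0$ with the following property. Let $f$ be a $(1+\epsilon)$-quasiconformal self-map of $\mathbb D$ whose boundary extension is not Möbius. Then for all $h_1,h_2\in G$ there are $\gamma_i\in\Gamma_i$ with*

$$\|h_2^{-1}\gamma_2\,f\,\gamma_1h_1-\mathrm{id}\|<\delta.$$

*Proof.* Suppose that the statement fails for maps $f_j$ whose dilatations tend to 1. Let $F_j(h)\in G$ be the element that agrees with $f_jh$ at $1,i,-1$. The map $F_j\colon G\to G$ is continuous. By Lemma 2.1,

$$\|F_j(h)^{-1}f_jh-\mathrm{id}\|\to0\quad\text{uniformly in }h. \tag{3.1}$$

It follows that, for each $g\in G$, we have $F_j(h)^{-1}F_j(hg)\to g$ uniformly in $h$.

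Let $M=\Gamma_1\backslash G\times\Gamma_2\backslash G$, and let $Z_j\subset M$ be the closure of $\{(\Gamma_1h,\Gamma_2F_j(h)):h\in G\}$. These sets are compact and connected. After passing to a subsequence, they converge in the Hausdorff metric to a compact connected set $Z$. By the previous paragraph, $Z$ is invariant under the diagonal right action of $G$.

Suppose that $Z=M$. For large $j$ and any $h_1,h_2$, we can then write $h=\gamma_1h_1u_1$ and $\gamma_2F_j(h)=h_2u_2$, with $\gamma_i\in\Gamma_i$ and with $u_1,u_2$ uniformly close to 1. Hence

$$h_2^{-1}\gamma_2f_j\gamma_1h_1=u_2\,\big(F_j(h)^{-1}f_jh\big)\,u_1^{-1}.$$

By (3.1) this is close to the identity, contrary to the choice of $f_j$. So $Z\ne M$.

The diagonal is a maximal connected subgroup of $G\times G$. By Ratner's orbit closure theorem [Rat91], each of its orbits in $M$ is therefore dense or closed. The orbit of $(\Gamma_1,\Gamma_2g)$ is closed only if $g^{-1}\Gamma_2g$ is commensurable with $\Gamma_1$, and there are countably many such $g$. Thus $Z$ is a countable disjoint union of closed orbits. By Sierpiński's theorem, a continuum has no nontrivial countable partition into closed sets. So $Z$ is a single closed orbit, say that of $(\Gamma_1,\Gamma_2g)$.

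The set $\mathcal D=\Gamma_2g\Gamma_1$ is a finite union of cosets $\Gamma_2g_i$, so $\mathcal D^{-1}\mathcal D$ is discrete. Since $\Gamma_1$ is cocompact and $\mathcal D\Gamma_1=\mathcal D$, there is a bounded open neighborhood $U$ of 1 such that, for every $h\in G$, the sets $g'hU$ with $g'\in\mathcal D$ are pairwise disjoint.

For large $j$ the set $Z_j$ is close to $Z$. So for every $h$ there is a unique $g'\in\mathcal D$ with $F_j(h)\in g'hU$. This element depends on $h$ in a locally constant way, and is therefore constant. By (3.1), $f_j$ is then at bounded hyperbolic distance from the isometry $g'$. Its boundary extension is Möbius, a contradiction. ∎

**Theorem 1.3.** *Let $Q_1,Q_2$ be closed hyperbolic 2-orbifolds and let $K>1$. If $\epsilon$ is small enough, and some $(1+\epsilon)$-quasiconformal homeomorphism $f\colon X_1\to X_2$ between regular covers is not homotopic to an isometry, then $X_1$ and $X_2$ are $K$-qch.*

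*Proof.* Write $Q_i=\mathbb D/\Gamma_i$. The elements of $\Gamma_i$ descend to isometries of $X_i$, and $\ell(X_i)$ has a positive lower bound depending only on $Q_i$. The boundary extension of a lift of $f$ is not Möbius. Otherwise that Möbius map would descend to an isometry, homotopic to $f$ along geodesics.

Fix $z\in X_2$ and let $x\in X_1$. By Proposition 3.1, some composition of $f$ with isometries sends $x$ as close to $z$ as we like, provided $\epsilon$ is small. Lemma 2.2 then gives a $\sqrt K$-quasiconformal homeomorphism $f_x\colon X_1\to X_2$ with $f_x(x)=z$. The required $\epsilon$ depends only on $Q_1,Q_2,K$. The map $f_y^{-1}f_x$ is $K$-quasiconformal and sends $x$ to $y$. The argument for $X_2$ is symmetric. ∎

*Proof of Corollary 1.4.* Theorem 1.3 shows that (1) implies (2), because a map that is not homotopic to an isometry cannot have domain $\mathbb H^2$. Now assume (2). If a regular cover $X\neq\mathbb H^2$ is $K$-qch with $K\le1+\epsilon$, then all the maps involved are homotopic to isometries. In that case $K$ is bounded below by a universal constant greater than 1 [BBCT07, Theorem 6.5]. Both arguments apply unchanged to closed covers. ∎

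**Remark 3.2.** Together with the genus zero theorem of [KwM11], Theorem 1.3 shows unconditionally that statement (2) holds for the planar regular covers of $Q$.

## 4. Almost Isometric Involutions

Let $S=\mathbb D/\Gamma$ be the Bolza surface. We use only that it has genus 2 and is arithmetic. The latter holds because it covers the $(2,3,8)$ orbifold [Tak77].

Fix a nonseparating simple closed geodesic $c\subset S$, a lift $A\subset\mathbb D$, and a generator $\gamma_c$ of the stabilizer of $A$. The hyperelliptic involution reverses $c$, so it has a lift $\sigma_0$ that is a half-turn about a point of $A$. This lift normalizes $\Gamma$ and acts by $-1$ on $H_1(S)$. Fix an embedded collar of $c$, with Fermi coordinates $(x,y)$, $|y|\le\rho$, in which $\sigma_0(x,y)=(-x,-y)$.

The matrices representing squares in $\Gamma$ span a quaternion algebra over the invariant trace field. By arithmeticity, every element of this algebra with positive determinant commensurates $\Gamma$ [MR03, §8.4]. Apply this to the matrices $jI+\gamma_c^2$ as $j\to\infty$. It shows that the commensurator of $\Gamma$ contains arbitrarily short nontrivial translations along $A$.

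**Proposition 4.1.** *There is a constant $C_0$ such that, for arbitrarily small $t>0$, there are a covering $p\colon Y\to S$ of finite degree $n\ge8$ and a smooth involution $\iota$ of $Y$ with the following properties.*

1. *The monodromy group of $p$ contains the alternating group $A_n$.*
2. *There are two components $c_+,c_-$ of $p^{-1}(c)$, each mapped homeomorphically onto $c$. If $Y_s$ is obtained by twisting by $s$ along $c_+$ and by $-s$ along $c_-$, then $\ell_Y(\iota(b))=\ell_{Y_t}(b)$ for every closed curve $b$.*
3. *The map $\iota$ is $(1+C_0t)$-bi-Lipschitz and is not homotopic to an isometry.*

*Proof.* We join two covers of $S$, each of which has an isometric involution.

*The first cover.* Let $\tau$ be the translation $x\mapsto x+t$ along $A$, chosen in the commensurator, and put $\sigma=\tau\sigma_0$. This is the half-turn $(x,y)\mapsto(t-x,-y)$. Let $Z=\mathbb D/(\Gamma\cap\sigma\Gamma\sigma)$, a cover of $S$ of finite degree $d$. Then $\sigma$ descends to an isometric involution of $Z$. Since $\sigma\gamma_c\sigma=\gamma_c^{-1}$, the line $A$ projects to a curve $c_Z$ of degree one over $c$.

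We have $d\ge3$ when $t$ is small. Indeed, $\Gamma$ has finitely many subgroups of index at most 2, each has a discrete normalizer, and $\sigma\neq\sigma_0$ tends to $\sigma_0$.

*The second cover.* Choose a prime $q>d$ and a homomorphism $\chi\colon\Gamma\to\mathbb Z/q$ such that $\chi(\gamma_c)=0$ and $\chi(\beta)=1$ for some loop $\beta$ disjoint from $c$. Let $W=\mathbb D/\ker\chi$. Then $\sigma_0$ descends to an isometric involution of $W$, and $A$ projects to a curve $c_W$ of degree one over $c$. The preimage of $S\smallsetminus c$ in $W$ is connected, so $c_W$ is nonseparating.

*Joining.* Cut $Z$ along $c_Z$ and $W$ along $c_W$. Glue each side of $c_Z$ to the opposite side of $c_W$, compatibly with the projections to $S$. The result is a connected covering $p\colon Y\to S$ of degree $n=q+d\ge8$.

The loop $\beta$ does not meet $c$. Its monodromy is therefore a $q$-cycle on the sheets of $W$ together with a permutation of the $d$ sheets of $Z$. So the monodromy of $\beta^{d!}$ is a $q$-cycle. A transitive group containing a cycle of prime length $q>n/2$ is primitive. Since also $q\le n-3$, Jordan's theorem [Wie64, Theorem 13.9] gives (1).

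*The involution.* The two seams have disjoint collars $V$ and $V'$, each isometric to the collar of $c$. In $V$ the side $y>0$ comes from $Z$, and in $V'$ the side $y<0$ comes from $Z$. Choose a smooth function $\psi$ equal to 0 for $y\le-\rho/2$ and to 1 for $y\ge\rho/2$.

Outside the collars, let $\iota=\sigma$ on $Z$ and $\iota=\sigma_0$ on $W$. On the collars, put

$$\iota\colon V\to V',\ (x,y)\mapsto(t\psi(y)-x,\,-y),\qquad \iota\colon V'\to V,\ (x,y)\mapsto(t\psi(-y)-x,\,-y).$$

These definitions fit together to give a smooth involution. It is $(1+C_0t)$-bi-Lipschitz, where $C_0$ depends only on $\rho$ and $\psi$.

On $V$, the map $\iota$ is an isometry precomposed with a shear that moves the side $y>0$ by $-t$ relative to the other side. On $V'$, the shear moves that side by $+t$. So the pullback of the metric by $\iota$ represents twists of size $t$, with opposite signs, along the two seams. Labeling the seams $c_\pm$ accordingly gives (2). These twists change the Fenchel–Nielsen coordinates, so $\iota$ is not homotopic to an isometry. ∎

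Let $a$ be a closed geodesic in $S$, regarded as a parametrized loop. Let $\nu(a)$ be the number of its steep crossings with $c$. Let $\tilde a$ be the collection of its lifts to $Y$, one for each cycle of its monodromy, so that $\tilde a$ has total length $n\ell(a)$. Let $Pa$ be the collection of closed geodesics in $S$ homotopic to the components of $p(\iota(\tilde a))$. We extend $\ell$ and $\nu$ additively to such collections.

**Proposition 4.2.** *If $t$ is small enough, there is $\kappa>0$ such that every closed geodesic $a$ satisfies*

$$\ell(Pa)\ge n\,\ell(a)+\kappa\,\nu(a),\qquad \nu(Pa)\ge\kappa\,\ell(a).$$

*Proof.* All four quantities are homogeneous under taking powers, so we may assume that $a$ is primitive.

Put $\phi(s)=\ell_{Y_s}(\tilde a)$. Then $\phi(0)=n\ell(a)$ and $\phi(t)=\ell(Pa)$. The crossings of $\tilde a$ with $c_+$ correspond bijectively to the crossings of $a$ with $c$, with the same angles. The same is true for $c_-$. The two twists have opposite signs, so (2.1) gives $\phi'(0)=0$.

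For $0\le s\le t$, the marking $Y\to Y_s$ can be realized by a $(1+O(t))$-bi-Lipschitz map that preserves $c_\pm$. By the observation after Lemma 2.1, each steep crossing in $Y$ has angle at least $\pi/8$ in $Y_s$ when $t$ is small. Lemma 2.3 now gives $\phi''(s)\ge\kappa_0\sin^2(\pi/8)\,\nu(a)$. Integrating twice proves the first inequality.

For the second, let $\tilde\iota$ be a lift of $\iota$ to $\mathbb D$. Its boundary extension is not Möbius, by Proposition 4.1(3). Let $B$ be a lift of $a$ to $\mathbb D$ and let $z\in B$. Choose $h_1\in G$ sending the real diameter to $B$ and $0$ to $z$. Choose $h_2\in G$ sending the imaginary diameter to $A$.

Apply Proposition 3.1 with a small absolute constant $\delta$, which is possible when $t$ is small. We obtain $f=\gamma_2\tilde\iota\gamma_1$, with $\gamma_i\in\Gamma$, such that the geodesic with the same endpoints as $f(B)$ crosses $A$ steeply within distance 1 of $f(z)$.

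Call a point of $\tilde a$ *good* if, in the universal cover, its image under $\tilde\iota$ is within distance 1 of a steep crossing on the corresponding geodesic of $Pa$. We have shown that every point of $a$ has a good lift. So the good points have total length at least $\ell(a)$. Since $\tilde\iota$ is 2-bi-Lipschitz, each steep crossing accounts for good points of length at most 4. Hence $\ell(a)\le4\nu(Pa)$. ∎

## 5. A Tree of Hyperbolic Structures

Fix $Y$ and $\iota$ as in Propositions 4.1 and 4.2. Write $Y=\mathbb D/\Lambda$ with $\Lambda<\Gamma$. The group $\Lambda^+=\langle\Lambda,\tilde\iota\rangle$ contains $\Lambda$ with index 2. Form the abstract amalgam

$$E=\Gamma*_\Lambda\Lambda^+.$$

It acts on $\mathbb D$ by diffeomorphisms, so identities in $E$ are also identities between maps of $\mathbb D$.

Erasing the vertices of valence 2 from the Bass–Serre tree of $E$ leaves an $n$-regular tree $T$ with vertex set $E/\Gamma$. The neighbors of $h\Gamma$ are the vertices $h\gamma\tilde\iota\,\Gamma$, where $\gamma$ ranges over $\Gamma/\Lambda$. The group $E$ is transitive on vertices. Each vertex stabilizer acts on the neighbors of its vertex as $A_n$ or $S_n$, by Proposition 4.1(1).

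Let $v_0$ be the vertex $\Gamma$, and let $\Sigma_j$ be the sphere of radius $j$ about it. Let $E_v^{[j]}$ be the pointwise stabilizer of the ball of radius $j$ about $v$. Put $\Gamma^{[j]}=E_{v_0}^{[j]}$. This is a normal subgroup of finite index in $\Gamma$.

**Lemma 5.1.** *Either $\Gamma$ is transitive on every $\Sigma_j$, or some $\Gamma^{[j]}$ is normal in $E$.*

*Proof.* The group $\Gamma$ is transitive on $\Sigma_1$. Suppose that it is transitive on $\Sigma_j$, and take a geodesic path $v_0,\dots,v_j$. There is a chain

$$\Gamma^{[j]}\trianglelefteq E_{v_1}^{[j-1]}\trianglelefteq\dots\trianglelefteq E_{v_{j-1}}^{[1]}\trianglelefteq E_{v_{j-1}}\cap E_{v_j}.$$

Indeed, $E_{v_i}^{[j-i]}$ is normal in the stabilizer of $v_i$, and the next group in the chain fixes $v_i$.

The last group acts on the $n-1$ neighbors of $v_j$ in $\Sigma_{j+1}$ as $A_{n-1}$ or $S_{n-1}$. The image of $\Gamma^{[j]}$ is subnormal in this group, so it is trivial or contains $A_{n-1}$. If it contains $A_{n-1}$, then $\Gamma$ is transitive on $\Sigma_{j+1}$.

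If it is trivial, the same holds at every vertex of $\Sigma_j$, so $\Gamma^{[j]}=\Gamma^{[j+1]}$. By vertex transitivity, $E_v^{[j]}=E_v^{[j+1]}$ for all $v$. An element that fixes the ball of radius $j$ about a vertex then fixes the ball of radius $j$ about each neighbor, and hence all of $T$. Thus $\Gamma^{[j]}$ is the kernel of the action of $E$ on $T$. ∎

Each vertex carries its own length function. Let $a\in\Gamma$ be nontrivial and let $v=h\Gamma$. Some power $a^m$ with $m\ge1$ fixes $v$, and we set

$$\ell_v(a)=\frac{\ell(h^{-1}a^mh)}{m},\qquad \nu_v(a)=\frac{\nu(h^{-1}a^mh)}{m}.$$

These numbers do not depend on the choices of $h$ and $m$.

Put $b=h^{-1}a^mh$. The cycles of $a^m$ on the neighbors of $v$ correspond to the components of $\tilde b$. A cycle of length $r$ through $h\gamma\tilde\iota\Gamma$ corresponds to $\gamma^{-1}b^r\gamma\in\Lambda$. At each of the $r$ vertices $v'$ of this cycle,

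$$\ell_{v'}(a)=\frac{\ell(\tilde\iota^{-1}\gamma^{-1}b^r\gamma\tilde\iota)}{rm}.$$

Summing gives $\sum_{v'\sim v}\ell_{v'}(a)=\ell(Pb)/m$, and likewise for $\nu$. Proposition 4.2 therefore yields

$$\sum_{v'\sim v}\ell_{v'}(a)\ge n\,\ell_v(a)+\kappa\,\nu_v(a),\qquad \sum_{v'\sim v}\nu_{v'}(a)\ge\kappa\,\ell_v(a). \tag{5.1}$$

**Lemma 5.2.** *Let $\Phi_j$ be the mean of $\ell_v(a)$ over $v\in\Sigma_j$. Then $\Phi_j\to\infty$.*

*Proof.* Let $\Psi_j\ge0$ be the corresponding mean of $\nu_v(a)$. Averaging (5.1) gives $\Phi_1\ge\Phi_0$ and, for $j\ge1$,

$$(n-1)(\Phi_{j+1}-\Phi_j)\ge(\Phi_j-\Phi_{j-1})+\kappa\Psi_j,\qquad \Psi_{j-1}+(n-1)\Psi_{j+1}\ge\kappa\Phi_j.$$

The first inequality shows that $\Phi_j$ is nondecreasing. If it were bounded, the first inequality would also give $\Psi_j\to0$. This contradicts the second, since $\Phi_j\ge\Phi_0>0$. ∎

Transitivity on spheres turns this growth on average into growth in every direction.

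**Lemma 5.3.** *Suppose that $\Gamma$ is transitive on every $\Sigma_j$, and let $M>0$. There are $k\ge1$ and a nontrivial $w\in\Gamma^{[k]}$ such that*

1. *$h^{-1}wh$ is a primitive element of $\Gamma$ whenever $d(v_0,hv_0)\le k$, and*
2. *$\ell_v(w)\ge M\ell(w)$ for every $v\in\Sigma_k$.*

*Proof.* Take any nontrivial $a\in\Gamma$, and choose $k\ge1$ with $\Phi_k>M\Phi_0$. After replacing $a$ by a power, we may assume that $a\in\Gamma^{[k]}$. Let $a_1,\dots,a_r$ be the conjugates $\gamma a\gamma^{-1}$, where $\gamma$ runs over coset representatives for $\Gamma/\Gamma^{[k]}$. Since $\ell_v(\gamma a\gamma^{-1})=\ell_{\gamma^{-1}v}(a)$, transitivity gives

$$\sum_i\ell(a_i)=r\Phi_0,\qquad \sum_i\ell_v(a_i)=r\Phi_k\quad\text{for every }v\in\Sigma_k.$$

No positive power of any $a_i$ is a negative power of any $a_j$, because an element conjugating one to the other would reverse an axis.

For $d(v_0,hv_0)\le k$, the map $g\mapsto h^{-1}gh$ embeds $\Gamma^{[k]}$ in $\Gamma$. The hypotheses of Lemma 2.4 are algebraic, so that lemma applies at each of these finitely many vertices. By its first part, $u=a_1^s\cdots a_r^s$ is nontrivial and satisfies $\ell_v(u)>M\ell(u)$ for all $v\in\Sigma_k$, once $s$ is large. Choose $b\in\Gamma^{[k]}$ that does not commute with $u$. By the second part of Lemma 2.4, the element $w=u^{s'}b$ has both properties when $s'$ is large. ∎

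## 6. Homogeneity at a Finite Scale

We now construct a closed regular cover whose short loops are respected by $\tilde\iota$.

**Proposition 6.1.** *For every $\mu>0$ there is a normal subgroup $N\triangleleft\Gamma$ of finite index such that $X=\mathbb D/N$ has the following property. If $g\in N$ and $\ell(g)\le\mu\,\ell(X)$, then $\tilde\iota g\tilde\iota^{-1}$ and $\tilde\iota^{-1}g\tilde\iota$ belong to $N$.*

*Proof.* If some $\Gamma^{[j]}$ is normal in $E$, take $N=\Gamma^{[j]}$. Otherwise Lemma 5.1 lets us apply Lemma 5.3 with $M=2\mu$, which gives $k$ and $w$. For $j\le k$ put

$$\mathcal R_j=\{h^{-1}wh:\ h\in E,\ d(v_0,hv_0)\le j\}.$$

This is a finite union of conjugacy classes of primitive elements of $\Gamma$. Every element of $\mathcal R_k\smallsetminus\mathcal R_{k-1}$ has length at least $2\mu\ell(w)$.

The vertices $h\tilde\iota^{\pm1}v_0$ are adjacent to $hv_0$, so conjugation by $\tilde\iota^{\pm1}$ sends $\mathcal R_{k-1}$ into $\mathcal R_k$. Writing $N_j=N(\mathcal R_j,m)$, we obtain

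$$\tilde\iota^{\pm1}N_{k-1}\tilde\iota^{\mp1}\subset N_k. \tag{6.1}$$

Choose $m$ so that Theorem 2.6 and Lemma 2.7 apply to $\mathcal R_k$, and so that $R_0=\mu m\ell(w)$ exceeds the constant $C$ of that lemma.

Let $g\in N_k$ with $\ell(g)\le R_0$. By Lemma 2.7, $g$ is a product of elements $r^{\pm m}$ with $r\in\mathcal R_k$ and $m\ell(r)\le R_0+C<2\mu m\ell(w)$. All these $r$ lie in $\mathcal R_{k-1}$. Hence $g\in N_{k-1}$.

Only finitely many conjugacy classes of $\Gamma$ have length at most $R_0$. Since $\Gamma/N_k$ is residually finite, there is a finite-index normal subgroup $N\supset N_k$ of $\Gamma$ whose elements of length at most $R_0$ all lie in $N_k$. These elements then lie in $N_{k-1}$, and (6.1) shows that their conjugates by $\tilde\iota^{\pm1}$ lie in $N$. Finally, $w^m\in N$, so $\mu\ell(X)\le\mu m\ell(w)=R_0$. ∎

**Theorem 1.2.** *For every $K>1$ and every $\lambda>0$ there is a closed regular cover $X$ of the Bolza surface that is $K$-qch at scale $\lambda\,\ell(X)$, by locally $K$-bi-Lipschitz embeddings.*

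*Proof.* Put $K_1=K^{1/4}$, and let $r$ be given by Lemma 2.2 for $K_1$ and $L=\ell(S)$. Choose $t$ so small that three things hold:

- Proposition 4.2 applies;
- $\tilde\iota$ is $K_1$-bi-Lipschitz;
- for all $\tilde x,\tilde y\in\mathbb D$, some map $f=\gamma_2\tilde\iota\gamma_1$ with $\gamma_i\in\Gamma$ satisfies $d(f(\tilde x),\tilde y)<r$.

The last condition holds for small $t$ by Proposition 3.1. Apply Proposition 6.1 with $\mu=2K_1\lambda$ to obtain $X=\mathbb D/N$, and put $R=\lambda\ell(X)$.

Let $x,y\in X$ have lifts $\tilde x,\tilde y$, and choose $f$ as above. Since $N$ is normal in $\Gamma$, both $fgf^{-1}$ and $f^{-1}gf$ lie in $N$ whenever $g\in N$ and $\ell(g)\le2K_1R$.

Let $z,z'\in B(\tilde x,R)$. If $z'=gz$ with $g\in N$, then $\ell(g)<2R$, and so

$$f(z')=(fgf^{-1})f(z)\in Nf(z).$$

Conversely, if $f(z')=gf(z)$ with $g\in N$, then $\ell(g)<2K_1R$, and so

$$z'=(f^{-1}gf)z\in Nz.$$

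Therefore $f$ descends to a well-defined injective map $B(x,R)\to X$. This map is a locally $K_1$-bi-Lipschitz embedding, and it sends $x$ to within distance $r$ of $y$. Compose it with the diffeomorphism from Lemma 2.2. The result sends $x$ to $y$ and is locally $K_1^2$-bi-Lipschitz, hence $K$-quasiconformal. ∎

**Remark 6.2.** The construction is limited to a finite scale because $w$ is only known to fix a finite ball of $T$. Suppose that some nontrivial element of $\Gamma$ fixed all of $T$. The kernel of the action would then define a regular cover $X\neq\mathbb H^2$ to which $\tilde\iota$ descends. If this happened for arbitrarily small $t$, Theorem 1.3 would answer Question 1.1 negatively. We do not know whether it ever happens.
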